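\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Hor}{\mathcal H}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title[A random walk proof of a spectral multiplier theorem]
{A random walk proof of the spectral multiplier theorem for abstract harmonic oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van Neerven, Portal and Sharma proved a H\"ormander multiplier theorem for the harmonic oscillator of a Weyl pair on a UMD lattice. We give an elementary proof that uses only Mehler's formula and the martingale inequality defining UMD spaces. The dyadic pieces of the multiplier are summed by a random walk whose steps are distributed according to their kernels. The proof works on every UMD space, needs only an $L^2$-Sobolev condition of the optimal order $s>d$, and gives a bound that is linear in the UMD constant.
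\end{abstract}

\maketitle

\section{Introduction}

A \emph{Weyl pair} on a complex Banach space $X\neq\{0\}$ consists of operators $A_1,\dots,A_d$ and $B_1,\dots,B_d$ with the following properties. The operators $iA_k$ and $iB_k$ generate bounded $C_0$-groups, the groups $e^{itA_k}$ commute with each other, so do the groups $e^{itB_k}$, and
\[
e^{isA_k}e^{itB_l}=e^{-ist\delta_{kl}}e^{itB_l}e^{isA_k}.
\]
The associated harmonic oscillator and Weyl operators are
\[
L=\frac12\sum_{k=1}^d(A_k^2+B_k^2),\qquad
W(z)=e^{ix\cdot\xi/2}\prod_{k=1}^de^{ix_kA_k}\prod_{k=1}^de^{i\xi_kB_k},\quad z=(x,\xi)\in\R^{2d}.
\]
Put $M=\sup_z\|W(z)\|$. The eigenvectors of $L$ span a dense subspace, on which $f(L)$ is defined in the obvious way (Section~\ref{sec:kernels}).

The space $X$ is \emph{UMD} if there is a constant $\beta\ge1$ such that
\begin{equation}\label{eq:umd}
\Big\|\sum_{k=1}^Na_k(F_k-F_{k-1})\Big\|_{L^2(\Omega;X)}\le\beta\,\|F_N\|_{L^2(\Omega;X)}
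\end{equation}
for all $X$-valued martingales $(F_k)_{k=0}^N$ and all predictable complex sequences with $|a_k|\le1$. This is the martingale transform form of the definition; see \cite[Section 4.2]{HNVW}.

Fix a non-zero $\eta\in C_c^\infty(0,\infty)$ and put
\[
\|f\|_{\Hor^s}=\sup_{t>0}\|\eta\,f(t\,\cdot)\|_{H^s},
\]
where $H^s=W^2_s$ is the $L^2$-Sobolev space on $\R$. For $s>1/2$, we identify a function of finite $\Hor^s$-norm with its continuous representative on $(0,\infty)$. Constants may depend on $\eta$. They must, as one sees by replacing $\eta$ with a small multiple.

\subsection*{Known results}
Van Neerven and Portal \cite{NP} obtained a H\"ormander calculus for $L-\frac d2$ on UMD lattices, under an a priori assumption on the Weyl calculus of the pair. Van Neerven, Portal and Sharma \cite{NPS} removed that assumption. They work in what we call the \emph{interpolation setting}. Here $X=[Y,H]_\theta$, where $0<\theta<1$, $Y$ is UMD and $H$ is a Hilbert space. The pair on $X$ is induced by a Weyl pair on $Y$ and a self-adjoint Weyl pair on $H$ whose groups agree on $H\cap Y$. Assuming also that $X$ is a lattice, they obtain the following results, in which $f$ is bounded and compactly supported.
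\begin{itemize}
\item[(a)] \cite[Theorem 2.3]{NPS}, the main theorem: if $s>d$, then
\[
\|f(L)\|\le C\Big(\sup_{t>0}\|\eta\,f(t\,\cdot)\|_{W^\infty_s}+|f(0)|\Big).
\]
\item[(b)] \cite[Theorem 2.8]{NPS}: if $s>(1-\theta)d+\frac12$, then $\|f(L)\|\le C(\|f\|_{\Hor^s}+|f(0)|)$.
\item[(c)] \cite[Theorem 2.5]{NPS}: $L-\frac d2$ has a bounded $H^\infty$-calculus of angle zero.
\end{itemize}

Their proof of (a) begins with the Stone--von Neumann theorem and Peetre's Laguerre formula, and transfers the problem to the twisted Laplacian on $L^2(\R^{2d};X)$. It then invokes two substantial results: Rubio de Francia's extrapolation theorem for UMD lattices \cite{RdF}, and the weighted multiplier theorem of Duong, Sikora and Yan \cite{DSY}.\footnote{On $\R^{2d}$, \cite[Theorem 3.2]{DSY} is stated for weights in $A_{p/r_0}$ with $r_0=\max(1,2d/s)$. As stated, it therefore supplies the bound for all $A_2$ weights used in \cite{NPS} only when $s\ge2d$. The present proof covers every $s>d$ and does not depend on this point.} The latter rests on the theory of singular integrals with non-smooth kernels. The proofs of (b) and (c) also use $R$-sectoriality, square functions and the multiplier theorem of \cite{DKK}.

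Arhancet, Hagedorn, Kriegler and Portal \cite{AHKP} extended the transference method to more general commutation relations and to noncommutative $L^p$-spaces. They use $R$-bounds and the Kriegler--Weis multiplier theorem, and reach the order $s>d+\frac12$ for the oscillator on the Moyal plane. General UMD spaces and the optimal order of smoothness are posed as open problems in \cite[Section 4]{NPS}, where progress by Hagedorn on the first of these is reported.

\subsection*{What is new}
We give a direct proof of the following strengthening of (a).

\begin{theorem}\label{thm:main}
Let $L$ be the harmonic oscillator of a Weyl pair on a UMD space $X$, and let $s>d$. If $\|f\|_{\Hor^s}<\infty$, then $f(L)$ extends to a bounded operator on $X$, and
\[
\|f(L)\|\le C_{d,s,\eta}\,\beta M^2\,\|f\|_{\Hor^s}.
\]
\end{theorem}

The proof occupies Sections \ref{sec:kernels}--\ref{sec:sum}. Its inputs are \eqref{eq:umd} and Mehler's formula for $e^{-tL}$, which the earlier proof also uses. None of the other theorems named above is needed. The proof uses no Muckenhoupt weights, maximal functions, Calder\'on--Zygmund theory or Littlewood--Paley inequalities, and it assumes no multiplier theorem, not even a scalar one.

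In Section \ref{sec:cons} we deduce (a), together with the following statements, which contain (b) and (c).

\begin{theorem}\label{thm:more}
\leavevmode
\begin{itemize}
\item[(i)] In the interpolation setting, $\|f(L)\|\le C\|f\|_{\Hor^s}$ whenever $s>(1-\theta)d+\frac\theta2$.
\item[(ii)] On every UMD space, $L-\frac d2$ has a bounded $H^\infty$-calculus of angle zero.
\item[(iii)] The estimates in Theorem \ref{thm:main} and in {\rm(a)} fail in general if $s<d$.
\end{itemize}
\end{theorem}

We make no claim about the endpoint $s=d$.

\subsection*{The idea and its sources}
The $j$th dyadic piece of $f(L)$ has the form $\int K_j(z)W(z)\,dz$, where $K_j$ is integrable and concentrated at scale $2^{-j}$. Each piece is therefore bounded, and the problem is to sum them. We run a random walk whose $j$th step is drawn from $|K_j|$, and use the sign of $K_j$ as a martingale multiplier. This bounds the desired sum, except that each $K_j$ is blurred by the later steps of the walk. Those steps are shorter, so the error is a sum of the same kind and of half the size. It can be absorbed.

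Lemma \ref{lem:walk} is a discrete, noncommutative form of the jump martingale construction of Ba\~nuelos and Bogdan \cite{BB}; see \cite{Y} for UMD spaces. It was also suggested by Bourgain's translation lemma \cite{Bou}, and conjugation by a random group element is the usual transference device \cite{CW}. Martingale proofs of multiplier theorems in UMD spaces, under stronger smoothness assumptions, go back to McConnell \cite{McC}. Linear bounds for some even multipliers appear in \cite{GMS}. Lemma \ref{lem:piece} follows the standard route through weighted $L^2$ estimates and complex-time heat kernels \cite{Hor,DOS}. Section \ref{sec:kernels} is classical; see \cite{T}. To our knowledge, the new step is to combine a walk adapted to the multiplier with the absorption argument of Proposition \ref{prop:sum}.

\subsection*{Notation}
We write $\jb\tau=(1+\tau^2)^{1/2}$. In Sections \ref{sec:kernels}--\ref{sec:sum}, the constants implicit in $\lesssim$ depend only on $d$, $s$ and the fixed cut-off functions.

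\section{Kernels}\label{sec:kernels}

Let $[(x,\xi),(x',\xi')]=\xi\cdot x'-x\cdot\xi'$. The commutation relations give
\begin{equation}\label{eq:weyl}
W(z)W(w)=e^{i[z,w]/2}\,W(z+w).
\end{equation}
Thus $W(z)^{-1}=W(-z)$, and every product of Weyl operators has norm at most $M$.

For a finite complex measure $\mu$ on $\R^{2d}$ put $W(\mu)=\int W(z)\,d\mu(z)$, the integral being taken in the strong sense. We regard integrable functions as measures. The \emph{twisted convolution} $\mu\times\nu$ is the image of $e^{i[z,w]/2}\,d\mu(z)\,d\nu(w)$ under addition. It is associative with unit $\delta_0$, and
\[
W(\mu\times\nu)=W(\mu)W(\nu),\qquad |\mu\times\nu|\le|\mu|*|\nu|.
\]
For $K\in L^1$ we have
\[
(\mu\times K)(w)=\int e^{i[z,w]/2}K(w-z)\,d\mu(z).
\]

\emph{If $K,K'\in L^1$ are radial, then $K\times K'$ is radial and equals $K'\times K$.} It is radial because the unitary group of $\mathbb C^d=\R^{2d}$ preserves $[\cdot,\cdot]$ and is transitive on spheres. The values of the two products at $w\ne0$ are $\int e^{\pm i[z,w]/2}K(z)K'(w-z)\,dz$. The orthogonal reflection in the hyperplane $\{z:[z,w]=0\}$ fixes $w$ and turns one of these integrals into the other.

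For $\Re\zeta>0$ let
\[
p_\zeta(w)=\big(4\pi\sinh(\zeta/2)\big)^{-d}\exp\big(-\tfrac14\coth(\zeta/2)\,|w|^2\big).
\]
\emph{Mehler's formula} \cite[Theorem 5.2]{NP} states that, for a Weyl pair on any Banach space, $-L$ generates the $C_0$-semigroup $e^{-tL}=W(p_t)$. It comes from a direct differentiation: $LW(K)=W(-\frac12\Delta K+\frac18|w|^2K)$ for radial Schwartz functions $K$, and $p_t$ solves the corresponding heat equation with initial value $\delta_0$.

With $r=e^{-\zeta}$ we have
\[
e^{d\zeta/2}p_\zeta(w)=\big(2\pi(1-r)\big)^{-d}\exp\Big(-\frac{1+r}{4(1-r)}|w|^2\Big),
\]
which is an $L^1$-valued holomorphic function of $r$ in the unit disc. Its Taylor expansion gives
\begin{equation}\label{eq:expansion}
p_\zeta=\sum_{m\ge0}e^{-\zeta\lambda_m}\varphi_m,\qquad\lambda_m=m+\tfrac d2.
\end{equation}
The series converges absolutely in $L^1$, the $\varphi_m$ are radial, and $\varphi_0(w)=(2\pi)^{-d}e^{-|w|^2/4}$.

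For $g_a(w)=e^{-a|w|^2/4}$ and $a,b>0$, completing the square gives
\[
g_a\times g_b=\Big(\frac{4\pi}{a+b}\Big)^dg_{(1+ab)/(a+b)}.
\]
Hence $p_t\times p_u=p_{t+u}$. Comparing coefficients, we get $\varphi_l\times\varphi_m=\delta_{lm}\varphi_m$.

It follows that $\Pi_m=W(\varphi_m)$ is a projection on whose range $L=\lambda_m$. These ranges span a dense subspace $X_0$, because $\sum_me^{-t\lambda_m}\Pi_mx=e^{-tL}x\to x$ as $t\to0$. On $X_0$ we define $f(L)=\sum_mf(\lambda_m)\Pi_m$. For compactly supported $f$ and $g$ the sums are finite, and
\begin{equation}\label{eq:calculus}
f(L)=W(K_f),\qquad K_{fg}=K_f\times K_g,\qquad\text{where }K_f=\sum_mf(\lambda_m)\varphi_m .
\end{equation}

\section{The random walk}

The following lemma is the only place where the UMD property is used.

\begin{lemma}\label{lem:walk}
Let $K_1,\dots,K_n$ be radial functions with $\|K_j\|_{L^1}\le1$. Put $c_j=\int K_j$ and
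\[
\mu_j=\tfrac12|K_j|+\big(1-\tfrac12\|K_j\|_{L^1}\big)\delta_0,\qquad
\rho_j=(\mu_{j+1}\times\mu_{j+1})\times\dots\times(\mu_n\times\mu_n),
\]
with $\rho_n=\delta_0$. Then
\[
\Big\|\sum_{j=1}^nW(\rho_j)\big(W(K_j)-c_jI\big)\Big\|\le2\beta M^2 .
\]
\end{lemma}

\begin{proof}
Take independent random variables $Z_1,\varepsilon_1,\dots,Z_n,\varepsilon_n$, where $Z_j$ has law $|K_j|+(1-\|K_j\|_{L^1})\delta_0$ and $\varepsilon_j$ is uniform on $\{0,1\}$. Let
\[
U_j=W(\varepsilon_jZ_j),\qquad U=U_1\cdots U_n,\qquad P_j=W(\mu_j).
\]
Since $\varepsilon_jZ_j$ has the symmetric law $\mu_j$, we have $\E U_j=\E U_j^{-1}=P_j$.

Fix $x\in X$. Reveal $Z_1,\varepsilon_1,Z_2,\varepsilon_2,\dots$ one at a time, and consider the martingale of conditional expectations of $Ux$. Its increment when $\varepsilon_j$ is revealed is
\[
D_j=U_1\cdots U_{j-1}\Big(U_j-\frac{I+W(Z_j)}2\Big)P_{j+1}\cdots P_n\,x .
\]
The number $a_j=K_j(Z_j)/|K_j(Z_j)|$, with $0/0=0$, is known before that step. Apply \eqref{eq:umd} with multiplier $a_j$ on $D_j$ and multiplier $0$ on the other increments. This gives
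\begin{equation}\label{eq:transform}
\Big\|\sum_j\E\big[a_jU^{-1}D_j\big]\Big\|\le M\Big\|\sum_ja_jD_j\Big\|_{L^2(\Omega;X)}\le\beta M^2\|x\|.
\end{equation}

In $U^{-1}D_j$ the factors $U_1,\dots,U_{j-1}$ cancel. By independence,
\[
\E\big[a_jU^{-1}D_j\big]=P_n\cdots P_{j+1}\;\E\Big[a_j\Big(I-U_j^{-1}\,\frac{I+W(Z_j)}2\Big)\Big]\;P_{j+1}\cdots P_n\,x .
\]
Averaging over $\varepsilon_j$ replaces $U_j^{-1}$ by $\frac12(I+W(-Z_j))$. The event $Z_j=0$ contributes nothing, so the middle factor equals
\[
\int K_j(z)\Big(\tfrac12I-\tfrac14W(z)-\tfrac14W(-z)\Big)dz=\tfrac12\big(c_jI-W(K_j)\big).
\]
Radial kernels commute, so $\E[a_jU^{-1}D_j]=\frac12W(\rho_j)(c_jI-W(K_j))x$. Insert this in \eqref{eq:transform}.
\end{proof}

\section{One dyadic piece}

Fix $s>d$ and put $\alpha=\frac12\min(1,s-d)$. For $j\ge1$ we measure concentration at scale $2^{-j}$ by the norm
\[
\|\mu\|_{(j)}=\int\big(1+|2^jz|^\alpha\big)\,d|\mu|(z).
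\]
The weight is submultiplicative, so $\|\mu\times\nu\|_{(j)}\le\|\mu\|_{(j)}\|\nu\|_{(j)}$.

\begin{lemma}\label{lem:piece}
If $h\in H^s$ is supported in $[0,1]$ and $j\ge1$, then $\|K_{h(4^{-j}\cdot)}\|_{(j)}\lesssim\|h\|_{H^s}$.
\end{lemma}

\begin{proof}
Let $t=4^{-j}$ and $K=K_{h(t\,\cdot)}$. By Fourier inversion, $e^\lambda h(\lambda)=\int b(\tau)e^{-i\tau\lambda}\,d\tau$, where $\|\jb\tau^sb\|_{L^2}\lesssim\|h\|_{H^s}$. In particular $b\in L^1$. By \eqref{eq:expansion},
\[
K=\sum_{k\in\Z}G_k,\qquad G_k=\int_{I_k}b(\tau)\,p_{t(1+i\tau)}\,d\tau,\qquad I_k=\{\tau:k\le t\tau<k+1\}.
\]
For fixed $t$ the functions $p_{t(1+i\tau)}$ are dominated by a single Gaussian. This justifies the use of Fubini's theorem below.

Let $a\in\{\frac34,s\}$, $\zeta=t(1+i\tau)$ and $\zeta'=t(1+i\tau')$. For $\Re c>0$ we have $\int|w|^{2a}e^{-c|w|^2}dw=C_{a,d}\,c^{-d-a}$. Together with $\coth u+\coth v=\sinh(u+v)/(\sinh u\sinh v)$, this gives
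\begin{equation}\label{eq:gram}
\Big|\int|w|^{2a}\,p_\zeta\,\overline{p_{\zeta'}}\,dw\Big|
=C'_{a,d}\,\frac{|\sinh(\zeta/2)|^a\,|\sinh(\zeta'/2)|^a}{|\sinh(t+it(\tau-\tau')/2)|^{d+a}} .
\end{equation}
Recall that $|\sinh(u+iv)|^2=\sinh^2u+\sin^2v$ for real $u,v$. For $\tau,\tau'\in I_k$ we therefore have
\[
|\sinh(t+it(\tau-\tau')/2)|\gtrsim t\jb{\tau-\tau'},\qquad
|\sinh(\zeta/2)|\lesssim\min(1,t\jb\tau)\lesssim\frac{t\jb\tau}{\jb k},
\]
and likewise for $\zeta'$. Since $d+a>1$, \eqref{eq:gram} and Young's inequality yield
\begin{align*}
\big\||w|^aG_k\big\|_{L^2}^2
&\lesssim\frac{t^{a-d}}{\jb k^{2a}}\int_{I_k}\int_{I_k}\frac{\jb\tau^a|b(\tau)|\;\jb{\tau'}^a|b(\tau')|}{\jb{\tau-\tau'}^{d+a}}\,d\tau\,d\tau'\\
&\lesssim\frac{t^{a-d}}{\jb k^{2a}}\int_{I_k}\jb\tau^{2a}|b(\tau)|^2\,d\tau .
\end{align*}
Take square roots and sum over $k$ by the Cauchy--Schwarz inequality. As $\frac12<a\le s$, we get
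\[
\big\||2^jw|^aK\big\|_{L^2}\lesssim2^{jd}\|h\|_{H^s}.
\]
One more application of Cauchy--Schwarz, with the substitution $v=2^jw$, gives
\[
\|K\|_{(j)}\le\Big\|\big(|2^jw|^{3/4}+|2^jw|^s\big)K\Big\|_{L^2}\;
2^{-jd}\,\Big\|\frac{1+|v|^\alpha}{|v|^{3/4}+|v|^s}\Big\|_{L^2(\R^{2d})}\lesssim\|h\|_{H^s}.
\]
The last $L^2$-norm is finite because $\frac34<d<s-\alpha$.
\end{proof}

Fix $\psi\in C_c^\infty(0,\frac12)$ with $\sum_{j\in\Z}\psi(4^{-j}\lambda)=1$ for $\lambda>0$. Fix also $\chi\in C_c^\infty(0,1)$ with $\chi\psi=\psi$, and put $\Phi_j=K_{\chi(4^{-j}\cdot)}$. The next lemma says that a step much shorter than $2^{-j}$ hardly changes $\Phi_j$.

\begin{lemma}\label{lem:shift}
For $j\ge1$ and $z\in\R^{2d}$ we have $\|\delta_z\times\Phi_j-\Phi_j\|_{(j)}\lesssim|2^jz|^\alpha$.
\end{lemma}

\begin{proof}
Let $t=4^{-j}$ and $h(\lambda)=e^\lambda\chi(\lambda)$. Then $\Phi_j=p_t\times K_{h(t\,\cdot)}$. By Lemma \ref{lem:piece}, it suffices to prove the estimate with $p_t$ in place of $\Phi_j$.

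If $|2^jz|\ge1$, use $\|\delta_z-\delta_0\|_{(j)}\le3|2^jz|^\alpha$ and $\|p_t\|_{(j)}\lesssim1$. If $|2^jz|<1$, the mean value theorem gives
\[
|(\delta_z\times p_t-p_t)(w)|\le|p_t(w-z)-p_t(w)|+|z||w|\,p_t(w)\lesssim|2^jz|\;4^{jd}e^{-|2^jw|^2/8}.
\]
Integrate this against $1+|2^jw|^\alpha$, and use $|2^jz|\le|2^jz|^\alpha$.
\end{proof}

\section{Summing the pieces}\label{sec:sum}

Let $V_j$ be the space of radial functions $K$ with $\|K\|_{(j)}<\infty$ and $\Phi_j\times K=K$.

\begin{proposition}\label{prop:sum}
Let $C_n$ be the least constant such that
\[
\Big\|\sum_{j=1}^nW(K_j)\Big\|\le C_n\max_{j}\|K_j\|_{(j)}\qquad\text{for all }K_1\in V_1,\dots,K_n\in V_n .
\]
Then $C_n\lesssim\beta M^2$, uniformly in $n$.
\end{proposition}

\begin{proof}
Clearly $C_n\le nM<\infty$. Let $K_j\in V_j$ satisfy $\|K_j\|_{(j)}\le\kappa$, where $\kappa\in(0,1]$ will be chosen below. Define $c_j,\mu_j,\rho_j$ as in Lemma \ref{lem:walk}, and put $R_j=K_j-\rho_j\times K_j$. Then
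\begin{equation}\label{eq:split}
\sum_jW(K_j)=\sum_jW(\rho_j)\big(W(K_j)-c_jI\big)+\sum_jc_jW(\rho_j)+\sum_jW(R_j).
\end{equation}
By Lemma \ref{lem:walk}, the first sum on the right has norm at most $2\beta M^2$.

\emph{The second sum.} For all $j$ outside a fixed finite set we have $\chi(4^{-j}\lambda_0)=0$, and hence $K_j\times\varphi_0=K_j\times\Phi_j\times\varphi_0=0$. Evaluating this continuous function at the origin gives $\int K_j(z)e^{-|z|^2/4}\,dz=0$. For these $j$,
\[
|c_j|\le\int|K_j(z)|\big(1-e^{-|z|^2/4}\big)\,dz\le\int|K_j(z)|\,|z|^\alpha\,dz\le2^{-\alpha j}.
\]
For the remaining $j$ we have $|c_j|\le1$. Since $\|W(\rho_j)\|\le M$, the second sum has norm $\lesssim M$.

\emph{The third sum.} For $k>j$ we have $\int|2^jz|^\alpha\,d\mu_k(z)\le\kappa\,2^{-\alpha(k-j)}$. As $\mu_k$ is a probability measure, this and Lemma \ref{lem:shift} give
\[
\|\mu_k\|_{(j)}\le1+2^{-\alpha(k-j)},\qquad
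\|\mu_k\times\Phi_j-\Phi_j\|_{(j)}\lesssim\kappa\,2^{-\alpha(k-j)}.
\]
Apply the telescoping identity
\[
\nu_1\times\dots\times\nu_r\times\Phi_j-\Phi_j=\sum_{l=1}^r\nu_1\times\dots\times\nu_{l-1}\times(\nu_l\times\Phi_j-\Phi_j)
\]
to the factors of $\rho_j$. We obtain
\[
\|\rho_j\times\Phi_j-\Phi_j\|_{(j)}\lesssim\kappa\,\prod_{l\ge1}(1+2^{-\alpha l})^2\,\sum_{l\ge1}2^{-\alpha l}\lesssim\kappa .
\]
Choose $\kappa$, depending only on $d$, $s$ and $\chi$, so that the left side is at most $\frac12$. Since $R_j=(\Phi_j-\rho_j\times\Phi_j)\times K_j$, we then have $\|R_j\|_{(j)}\le\kappa/2$. Moreover $R_j$ is radial, and $\Phi_j\times R_j=R_j$ because radial kernels commute. Thus $R_j\in V_j$, and the third sum has norm at most $C_n\kappa/2$.

Taking the supremum in \eqref{eq:split} over all admissible $K_1,\dots,K_n$ gives
\[
\kappa C_n\le2\beta M^2+CM+\tfrac12\kappa C_n ,
\]
with $C$ depending only on $d$, $s$ and $\chi$. Since $C_n$ is finite, $C_n\lesssim\beta M^2$.
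\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $h_1,\dots,h_n\in H^s$. By \eqref{eq:calculus} and Lemma \ref{lem:piece}, the kernel $K_{(\psi h_j)(4^{-j}\cdot)}$ belongs to $V_j$ and has norm $\lesssim\|h_j\|_{H^s}$. Proposition \ref{prop:sum} gives
\begin{equation}\label{eq:dyadic}
\Big\|\sum_{j=1}^n(\psi h_j)(4^{-j}L)\Big\|\lesssim\beta M^2\max_j\|h_j\|_{H^s}.
\end{equation}

Take $h_j=\chi\,f(4^j\,\cdot)$. By a partition of unity, $\chi$ is a finite sum of dilates of $\eta$ multiplied by test functions. Hence $\|h_j\|_{H^s}\lesssim\|f\|_{\Hor^s}$. Since $\lambda_m\ge\frac12$, we have $\sum_{j\ge1}\psi(4^{-j}\lambda_m)=1$ for every $m$. So for each $x\in X_0$,
\begin{equation}\label{eq:limit}
f(L)x=\sum_{j=1}^n(\psi h_j)(4^{-j}L)\,x\qquad\text{for all large }n .
\end{equation}
The theorem follows from \eqref{eq:dyadic} and the density of $X_0$.
\end{proof}

\section{Consequences}\label{sec:cons}

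\subsection*{Deduction of (a)}
In \cite{NPS}, $f(L)$ is defined by the spectral theorem on $H$ and then extended from $H\cap Y$ to $X$. For compactly supported $f$, that operator agrees with $W(K_f)$ on each eigenspace $\Pi_mH$, hence on $H$. The operators $W(K_f)$ on $H$, $Y$ and $X$ agree on $H\cap Y$, because the $W(z)$ do. So the two definitions of $f(L)$ coincide.

Now choose $d<s'<s$. On functions supported in $\operatorname{supp}\eta$, the $H^{s'}$-norm is dominated by the $W^\infty_s$-norm. Theorem \ref{thm:main} with exponent $s'$ therefore gives (a). \qed

\subsection*{Proof of Theorem \ref{thm:more}(i)}
Write $s=(1-\theta)s_0+\theta s_1$ with $s_0>d$ and $s_1>\frac12$. Let $h_j=\chi\,f(4^j\,\cdot)$. For $0\le\Re\zeta\le1$ put
\[
h_j^\zeta=(1-\partial_\lambda^2)^{(s-(1-\zeta)s_0-\zeta s_1)/2}\,h_j,\qquad
T(\zeta)=\sum_{j=1}^n(\psi h_j^\zeta)(4^{-j}L).
\]
The norm of $h_j^\zeta$ in the Sobolev space of order $(1-\Re\zeta)s_0+(\Re\zeta)s_1$ equals $\|h_j\|_{H^s}$. This order is at least $\min(s_0,s_1)>\frac12$. Hence $T(\zeta)$ is a finite linear combination of the $\Pi_m$, with coefficients that are bounded and continuous on the strip and holomorphic inside it.

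For $\Re\zeta=0$, \eqref{eq:dyadic} on $Y$ gives $\|T(\zeta)\|_{Y\to Y}\le C\|f\|_{\Hor^s}$. For $\Re\zeta=1$ the same bound holds on $H$. This follows from the spectral theorem, the embedding $H^{s_1}\subset L^\infty$, and the bounded overlap of the supports of the $\psi(4^{-j}\cdot)$. By complex interpolation, $\|T(\theta)\|_{X\to X}\le C\|f\|_{\Hor^s}$, uniformly in $n$. Since $h_j^\theta=h_j$, \eqref{eq:limit} finishes the proof. \qed

\smallskip
This contains (b), since $\theta/2<1/2$. In \cite[Theorem 2.8]{NPS} the support of $\eta$ may contain $0$. That case reduces to ours on multiplying $\eta$ by a suitable function in $C_c^\infty(0,\infty)$.

\subsection*{Proof of Theorem \ref{thm:more}(ii)}
Let $N=L-\frac d2$ and $0<\omega<\frac\pi2$. Let $F$ be bounded and holomorphic on the sector $|\arg u|<\omega$. Fix a smooth function $\gamma$ that equals $0$ on $(-\infty,\frac12]$ and $1$ on $[1,\infty)$. By Cauchy's estimates, $f(\lambda)=(\gamma F)(\lambda-\frac d2)$ satisfies $|\lambda^kf^{(k)}(\lambda)|\le C_{k,d,\omega}\|F\|_\infty$ for all $k$. Theorem \ref{thm:main} gives
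\begin{equation}\label{eq:hinf}
\Big\|\sum_{m\ge1}F(m)\Pi_mx\Big\|\le C_{d,\omega}\,\beta M^2\|F\|_\infty\|x\|,\qquad x\in X_0 .
\end{equation}

The space $X_0$ is a core for $N$, being dense and invariant under the semigroup. Take $F(u)=\zeta/(\zeta-u)$ with $|\arg\zeta|\ge2\omega$ in \eqref{eq:hinf}, and add $\Pi_0$. This shows that $\zeta(\zeta-N)^{-1}$ exists and is uniformly bounded for such $\zeta$. So $N$ is sectorial of angle zero.

If $F$ decays polynomially at $0$ and $\infty$, the Dunford integral $F(N)$ acts as $F(m)$ on $\Pi_mX$ for $m\ge1$, and as $0$ on $\Pi_0X$. Hence \eqref{eq:hinf} is the required bound for $F(N)$. \qed

\subsection*{Proof of Theorem \ref{thm:more}(iii)}
Let $X=L^q(\R^{2d})$ with $1<q<2$. The isometries $W(z)u=\delta_z\times u$ are strongly continuous in $z$ and satisfy \eqref{eq:weyl}. They define a Weyl pair in the interpolation setting, with $H=L^2$ and $Y=L^{q_0}$ for any $1<q_0<q$.

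Let $f(\lambda)=e^{-t(1+i\tau)\lambda}$ and $s>0$. Both $\|f\|_{\Hor^s}$ and the norm in (a) are $O(\jb\tau^s)$, uniformly in $t>0$. The same holds for the smooth truncations of $f$ at large scales, whose kernels converge to $p_{t(1+i\tau)}$ in $L^1$ by \eqref{eq:expansion}. So either estimate would give $\|f(L)\|\le C\jb\tau^s$.

On the other hand, $f(L)p_t=p_{t(2+i\tau)}$, and
\[
\|p_\zeta\|_{L^q}=C_{d,q}\,|\sinh(\zeta/2)|^{-d}\big(\Re\coth(\zeta/2)\big)^{-d/q}.
\]
Therefore
\[
\lim_{t\to0}\frac{\|f(L)p_t\|_{L^q}}{\|p_t\|_{L^q}}=2^{-d/q}\,|2+i\tau|^{d(2/q-1)} .
\]
Letting $\tau\to\infty$ forces $s\ge d(2/q-1)$. If $s<d$, this fails for $q$ close to $1$. \qed

\end{document}
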